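\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,esint,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\phi\varphi
\let\epsilon\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\upd}{\mathrm{d}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\ric}{\mathrm{ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\eucl}{\mathrm{eucl}}
\newcommand{\og}{\overline{g}}
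\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}

\title{Parallel spinors on pp-waves with non-compact wave fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ammann, Gl\"ockle and Kr\"oncke proved that on a pp-wave with null Ricci curvature and closed wave fronts, a parallel spinor on one front extends to the spacetime. We remove the compactness assumption. In every dimension, the spinor extends if the shear is bounded and satisfies an integral condition at infinity. For complete fronts we also determine exactly which non-decreasing bounds on the shear force the spinor to extend. The answer is sublinear growth for fronts of dimension three and an Osgood condition in dimension four. From dimension five on, even bounded shear does not suffice.
\end{abstract}

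\section{Introduction}

By a \emph{pp-wave} we mean a Lorentzian manifold with a lightlike parallel vector field. As in \cite{AGK}, we consider \emph{simple pp-waves} modeled on a connected manifold $Q$ of dimension $m$,
\begin{equation}\label{eq:pp}
(\overline M,\og)=(\R\times I\times Q,\ \upd v\otimes\upd s+\upd s\otimes\upd v+H\,\upd s^2+g_s).
\end{equation}
Here $I$ is an open interval, $g_s$ is a smooth family of Riemannian metrics and $H\in C^\infty(I\times Q)$. In \cite{AGK} the function $H=u^{-2}$ is positive, but its sign will not matter here. The parallel vector field is $V=\partial_v$. We call $(Q,g_s)$ the \emph{wave fronts} and $h=\dot g_s$ the \emph{shear}, without removing its trace. The Ricci curvature of $\og$ is null, i.e.\ the Ricci endomorphism takes values in the null cone, if and only if all $g_s$ are Ricci-flat and the \emph{j-equation}
\begin{equation}\label{eq:j}
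j:=\dv^{g_s}h-\upd\tr^{g_s}h=0
\end{equation}
holds \cite[Lem.~2.11]{AGK}.

Let $Q$ be spin. A parallel spinor $\Psi$ on $\overline M$ with $V\cdot\Psi=0$ restricts to a parallel spinor on every front, see Leistner and Lischewski \cite{LL}. We say that a parallel spinor on $(Q,g_{s_0})$ \emph{extends} if it arises in this way. The extension is then unique, and its Dirac current is a multiple of $V$.

Building on work of Ammann, Kr\"oncke and M\"uller \cite{AKM}, Ammann, Gl\"ockle and Kr\"oncke showed that every parallel spinor extends if $Q$ is closed and $\og$ has null Ricci curvature \cite[Thm.~1.1]{AGK}. Their proof also applies when $\scal^{g_s}\ge0$ and \eqref{eq:j} holds \cite[Thm.~4.22]{AGK}.

Less is known for non-compact fronts. Explicit vacuum pp-waves of this kind appear in \cite{HSZ,GP}. On the Riemannian side, special holonomy persists under Ricci-flat deformations of closed manifolds \cite{Wang,DWW,AKWW} and of asymptotically cylindrical ones \cite{Kovalev,Nordstrom}. Chi's examples \cite{Chi} show that it can be lost in the asymptotically conical case. Our first result needs neither an asymptotic model nor completeness.

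\begin{theorem}\label{thm:general}
Let $Q$ be a connected spin manifold, consider a pp-wave \eqref{eq:pp}, and fix $s_0\in I$. Suppose that there is a continuous function $\kappa\ge0$ on $I\times Q$ with
\begin{equation}\label{eq:energy}
\scal^{g_s}\ge0\qquad\text{and}\qquad |j|^2\le\kappa\,\scal^{g_s}.
\end{equation}
Put $w=|h|^2+\kappa$. Assume the following for every compact interval $J\subset I$, where $w_J=\int_Jw\,\upd s$.
\begin{enumerate}[(i)]
\item The function $w$ is bounded on $J\times Q$.
\item There are compactly supported Lipschitz functions $\chi_k$ on $Q$ with $\chi_k\to1$ pointwise and
\[
\int_Q|\upd\chi_k|^2_{g_{s_0}}\,w_J\,\dvol^{g_{s_0}}\longrightarrow0 .
\]
\end{enumerate}
Then every parallel spinor on $(Q,g_{s_0})$ extends. In particular, if there is a non-zero one, then $\og$ has null Ricci curvature.
\end{theorem}

Condition \eqref{eq:energy} holds with $\kappa=0$ if the Ricci curvature is null. It holds with $\kappa=4\,\ric^{\og}(\partial_s,\partial_s)$ if $\og$ satisfies the null energy condition, see Lemma~\ref{lem:nec}. For closed $Q$, conditions (i) and (ii) are automatic, so both results of \cite{AGK} quoted above are special cases.

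\begin{corollary}\label{cor:growth}
Given \eqref{eq:energy} and (i), the conclusion of Theorem~\ref{thm:general} holds in each of the following cases.
\begin{enumerate}[(a)]
\item The front $(Q,g_{s_0})$ is parabolic, i.e.\ (ii) holds with $w_J$ replaced by $1$.
\item The front $(Q,g_{s_0})$ is complete, and for every $J$ its balls $B_r$ around a fixed point satisfy
\begin{equation}\label{eq:karp}
\int_1^\infty\frac{r\,\upd r}{1+\int_{B_r}w_J}=\infty .
\end{equation}
\end{enumerate}
\end{corollary}

Case (a) covers complete fronts with at most quadratic volume growth, and regular parts of closed oriented orbifolds. Case (b) applies if $\int_{B_r}w_J=O(r^2\log r)$. For null Ricci curvature and $m\ge2$, it therefore suffices that the fronts are complete and $|h|=O(r^{-(m-2)/2})$, locally uniformly in $s$.

On fronts of large volume growth, \eqref{eq:karp} requires the shear to decay. One may ask whether bounded shear, or even slowly growing shear, is already enough. We answer this in all dimensions.

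\begin{definition}
Let $K\colon[0,\infty)\to(0,\infty)$ be non-decreasing. The pp-wave \eqref{eq:pp} has \emph{$K$-bounded shear} if all $g_s$ are complete and there is a point $o\in Q$ with $|h|_{g_s}\le K(d_{g_s}(o,\cdot))$ for all $s\in I$.
\end{definition}

\begin{theorem}\label{thm:sharp}
For $m\ge1$ and a non-decreasing function $K\colon[0,\infty)\to(0,\infty)$, the following are equivalent.
\begin{enumerate}[(a)]
\item On every simple pp-wave with null Ricci curvature and $K$-bounded shear, modeled on a connected $m$-dimensional spin manifold, every parallel spinor on a front extends.
\item Either $m\le2$, or $m=3$ and $\liminf_{r\to\infty}K(r)/r=0$, or $m=4$ and
\begin{equation}\label{eq:osgood}
\int_1^\infty\frac{\upd r}{r\,K(r)}=\infty .
\end{equation}
\end{enumerate}
If (b) fails, then there is a vacuum pp-wave with $K$-bounded shear and $m$-dimensional fronts that has no non-zero parallel spinor, although one of its fronts has one.
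\end{theorem}

Thus bounded shear suffices precisely for $m\le4$. For $m=4$, the bound $|h|=O(\log r)$ suffices and $|h|=O(\log^{1+\epsilon}r)$ does not. No assumption on the curvature or the volume growth of the fronts is made. For $m\ge5$ there are counterexamples in which all fronts are isometric to each other. If the initial front is flat, the four-dimensional statement carries over to higher dimensions.

\begin{theorem}\label{thm:flat}
Let $m\ge4$. Statement (a) of Theorem~\ref{thm:sharp}, restricted to parallel spinors on flat fronts, holds if and only if $K$ satisfies \eqref{eq:osgood}.
\end{theorem}

Finally, we examine the growth condition \eqref{eq:karp}.

\begin{theorem}\label{thm:optimal}
In each of the following cases there is a simple pp-wave with complete $m$-dimensional fronts which satisfies \eqref{eq:energy} and (i), such that $g_0$ has a non-zero parallel spinor and $\og$ has none. The bounds are uniform in $s$.
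\begin{enumerate}[(a)]
\item $m\ge3$ and $\int_{B_r}w=O(G(r))$, where $G$ is any prescribed smooth positive non-decreasing function on $(0,\infty)$ with $\int_1^\infty r\,G(r)^{-1}\upd r<\infty$.
\item $m\ge6$, $\kappa=0$ and $\int_{B_r}|h|^2=O(r^2\log^2r)$.
\item $m\ge5$, $\kappa=0$, the pp-wave is vacuum, and $\int_{B_r}|h|^2=O(r^3)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (a), condition \eqref{eq:karp} is optimal under the hypothesis \eqref{eq:energy}. By (b), it is optimal up to one logarithm under the curvature hypotheses of \cite[Thm.~4.22]{AGK}. The fronts in these two examples are not all Ricci-flat. For null Ricci curvature, bounded shear and $m\ge5$, we only show that the supremum of the exponents $p$ for which $\int_{B_r}|h|^2=O(r^p)$ forces extension lies in $[2,3]$. We do not determine it. We also do not know whether (i) can be dropped from Theorem~\ref{thm:general}.
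\end{remark}

Section~\ref{sec:screen} reduces the problem to a spinor bundle over $I\times Q$. In Section~\ref{sec:general} we prove Theorem~\ref{thm:general} by localizing the argument of \cite{AGK}, which combines the Schr\"odinger--Lichnerowicz formula with Gr\"onwall's lemma. The additional observation is that the cut-off error involves only the Dirac operator applied to the spinor, and so carries a factor $\sqrt w$. Section~\ref{sec:low} proves the positive parts of Theorems~\ref{thm:sharp} and~\ref{thm:flat} by a different method, which bounds the speed at which curvature can come in from infinity. The counterexamples are constructed in Section~\ref{sec:examples}.

\section{Spinors on simple pp-waves}\label{sec:screen}

Unless stated otherwise, operators and norms refer to $g_s$. We write $\Delta=\dv\grad$, identify $h$ with an endomorphism, and use $X\cdot X\cdot{}=-|X|^2$.

\subsection{Ricci curvature}

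The computation in \cite[Lem.~2.11]{AGK} is valid for any $H$. It gives $\ric^{\og}(V,\cdot)=0$ and, for $X\in TQ$,
\begin{equation}\label{eq:ricci}
\begin{gathered}
\ric^{\og}(X,X)=\ric^{g_s}(X,X),\qquad \ric^{\og}(\partial_s,X)=\tfrac12j(X),\\
\rho:=\ric^{\og}(\partial_s,\partial_s)=-\tfrac12\Delta H-\tfrac12\partial_s\tr h-\tfrac14|h|^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:nec}
If $\og$ satisfies the null energy condition, then \eqref{eq:energy} holds with $\kappa=4\rho$.
\end{lemma}
\begin{proof}
For each $X\in TQ$, the vector $\partial_s+X+cV$ is null for a suitable $c$. Hence $\rho+j(X)+\ric^{g_s}(X,X)\ge0$ for all $X$. It follows that $\rho\ge0$ and $\ric^{g_s}\ge0$, and that
\[
j(X)^2\le4\rho\,\ric^{g_s}(X,X)\le4\rho\,\scal^{g_s}|X|^2.\qedhere
\]
\end{proof}

\subsection{The screen spinor bundle}

Equip the pull-back of $TQ$ to $I\times Q$ with the metric $g_s$ and the metric connection
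\[
\nabla_XY=\nabla^{g_s}_XY\quad(X\in TQ),\qquad \nabla_sY=\partial_sY+\tfrac12h(Y).
\]
Let $\Sigma\to I\times Q$ be its spinor bundle, with the induced connection. Over $\{s\}\times Q$ this is the spinor bundle of $(Q,g_s)$. The next lemma is a version of \cite[Cor.~4.14]{AGK}.

\begin{lemma}\label{lem:screen}
Parallel spinors $\Psi$ on $\overline M$ with $V\cdot\Psi=0$ correspond bijectively to parallel sections of $\Sigma$. If $\Sigma$ has no non-zero parallel section, then $\overline M$ has no non-zero parallel spinor at all.
\end{lemma}
\begin{proof}
Use $v$-independent frames $V,\ \partial_s-\frac12HV,\ e_1,\dots,e_m$, where the $e_i\in TQ$ are orthonormal. Since $V$ is parallel, the connection form of $\og$ takes values in the stabilizer $\mathfrak{so}(m)\ltimes\R^m$ of $V$. It vanishes in the direction $V$. By the Koszul formula, its $\mathfrak{so}(m)$-part is the connection form of $\nabla$.

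The ideal $\R^m$ acts on spinors by operators $X\cdot V\cdot{}$, which vanish on $\ker(V\cdot)$. Moreover, $\ker(V\cdot)$ is the spinor module of $\mathrm{Spin}(m)$. So $\ker(V\cdot)$ is a parallel subbundle, isomorphic with its connection to the pull-back of $\Sigma$. This proves the first claim.

If $\Psi$ is any parallel spinor, then $V\cdot\Psi$ is a parallel section of $\ker(V\cdot)$. Under the last assumption we get first $V\cdot\Psi=0$ and then $\Psi=0$.
\end{proof}

We split the curvature of $\Sigma$ into two forms on $Q$, which depend on $s$ and take skew-Hermitian values:
\[
F(X,Y)=R^\Sigma(X,Y),\qquad\Theta(X)=R^\Sigma(\partial_s,X).
\]
Define $\dot F$ by $\dot F(X,Y)=\nabla_s(F(X,Y))$ for $s$-independent $X,Y$. The Bianchi identity then reads
\begin{equation}\label{eq:bianchi}
\dot F=\upd^\nabla\Theta .
\end{equation}
The following formulas go back to Bourguignon and Gauduchon \cite{BG}, cf.\ also \cite[Props.~4.16, 4.17]{AGK}.

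\begin{lemma}\label{lem:theta}
For an orthonormal frame $e_1,\dots,e_m$,
\begin{equation}\label{eq:theta}
\Theta(X)=\frac14\sum_{k\ne l}(\nabla_{e_k}h)(e_l,X)\,e_k\cdot e_l\cdot{},\qquad
\sum_ie_i\cdot\Theta(e_i)=-\frac14\,j^\sharp\cdot{}.
\end{equation}
\end{lemma}
\begin{proof}
For $s$-independent $X,Y$ we have $R(\partial_s,X)Y=\partial_s(\nabla^{g_s}_XY)-\frac12(\nabla_Xh)Y$. The variation formula for the Levi-Civita connection gives
\[
g_s(R(\partial_s,X)Y,Z)=\tfrac12\bigl((\nabla_Yh)(Z,X)-(\nabla_Zh)(Y,X)\bigr).
\]
Lifting to spinors yields the first identity. In $\sum_ie_i\cdot\Theta(e_i)$, the terms with $i,k,l$ distinct cancel because $h$ is symmetric. The terms with $i=k$ and with $i=l$ add up to $\frac14(\upd\tr h-\dv h)^\sharp\cdot{}$.
\end{proof}

Given a parallel spinor on $(Q,g_{s_0})$, we always continue it to a section $\phi$ of $\Sigma$ by requiring $\nabla_s\phi=0$. It extends if and only if this section is parallel. For $s$-independent $X$ we have
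\begin{equation}\label{eq:transport}
\nabla_s\nabla_X\phi=\Theta(X)\phi .
\end{equation}
So the spinor extends if and only if $\Theta\phi=0$.

\section{Extending parallel spinors in arbitrary dimension}\label{sec:general}

\subsection{A localized energy estimate}

Let $\phi$ be as above, with $|\phi|=1$. In this section, $\nabla\phi$ is the derivative along the fronts and $D$ is the Dirac operator of $g_s$. Put
\[
q=|\nabla\phi|^2+\tfrac14\scal^{g_s}.
\]

\begin{proposition}\label{prop:energy}
Assume \eqref{eq:energy}. Let $J\subset I$ be a compact interval containing $s_0$, and let $w\le\Lambda$ on $J\times Q$. There is a constant $C=C(m,\Lambda,|J|)$ such that, for all $s\in J$ and all compactly supported Lipschitz functions $\chi$,
\[
\int_Q\chi^2\,q(s,\cdot)\,\dvol^{g_{s_0}}\le C\int_Q|\upd\chi|_{g_{s_0}}^2\,w_J\,\dvol^{g_{s_0}} .
\]
\end{proposition}
\begin{proof}
Choose an orthonormal frame with $\nabla_se_i=0$, so that $[\partial_s,e_i]=-\frac12h(e_i)$. By Lemma~\ref{lem:theta},
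\[
\nabla_sD\phi=-\frac14\,j^\sharp\cdot\phi-\frac12\sum_ie_i\cdot\nabla_{h(e_i)}\phi .
\]
Together with \eqref{eq:energy} and the Cauchy--Schwarz inequality, this gives
\[
|\nabla_sD\phi|\le\tfrac14\sqrt{\kappa\,\scal}+\tfrac12|h|\,|\nabla\phi|\le\tfrac12\sqrt{wq}.
\]
We treat $s\ge s_0$, the other case being symmetric. Since $D\phi=0$ at $s_0$, we have pointwise on $Q$
\begin{equation}\label{eq:Dphi}
|D\phi|(s)\le\frac12\int_{s_0}^s\sqrt{wq}\;\upd t .
\end{equation}

Next we pair $D^2\phi=\nabla^*\nabla\phi+\frac14\scal\,\phi$ with $\chi^2\phi$, integrate over $(Q,g_s)$ and take real parts. Because $|\phi|=1$, we have $\re\langle\nabla_X\phi,\phi\rangle=0$. So $\nabla^*\nabla$ produces no term involving $\upd\chi$, and
\begin{equation}\label{eq:SL}
\int_Q\chi^2q\,\dvol^{g_s}\le\int_Q\bigl(\chi^2|D\phi|^2+2|\chi|\,|\upd\chi|\,|D\phi|\bigr)\,\dvol^{g_s}.
\end{equation}
By \eqref{eq:Dphi}, the integrand on the right is at most
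\[
\Bigl(\frac{\Lambda|J|}4+\frac12\Bigr)\int_{s_0}^s\chi^2q\,\upd t+\frac12|\upd\chi|_{g_s}^2\,w_J .
\]
As $|h|^2\le\Lambda$, the metrics $g_s$, $s\in J$, are uniformly equivalent to $g_{s_0}$. Hence $\mathcal E(s)=\int_Q\chi^2q(s,\cdot)\,\dvol^{g_{s_0}}$ satisfies
\[
\mathcal E(s)\le C\int_{s_0}^s\mathcal E(t)\,\upd t+C\int_Q|\upd\chi|_{g_{s_0}}^2\,w_J\,\dvol^{g_{s_0}},
\]
and Gr\"onwall's lemma applies.
\end{proof}

\subsection{Proving parallelism}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $|\phi|=1$. Apply Proposition~\ref{prop:energy} to the functions $\chi_k$. Fatou's lemma gives $q=0$ on $J\times Q$, for every $J$ containing $s_0$. Thus $\phi$ is parallel and $\scal^{g_s}=0$. By Lemma~\ref{lem:screen}, the spinor extends. All fronts now carry a parallel unit spinor and hence are Ricci-flat, and \eqref{eq:energy} gives $j=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
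Case (a) is immediate because $w_J$ is bounded. For (b) we use the cut-off functions familiar from the Liouville theorems of Karp \cite{Karp} and Sturm \cite{Sturm}.

Let $M(r)=1+\int_{B_r}w_J$ and $a_i=4^i/M(2^{i+1})$. Since $\int_{2^{i+1}}^{2^{i+2}}r\,M(r)^{-1}\upd r\le6a_i$, the series $\sum a_i$ diverges. Given $k$, choose $l$ with $A:=\sum_{i=k}^la_i\ge k$. Let $\chi_k$ be the function of $r$ which equals $1$ for $r\le2^k$, decreases linearly by $a_i/A$ on $[2^i,2^{i+1}]$ for $k\le i\le l$, and vanishes for $r\ge2^{l+1}$. Then
\[
\int_Q|\upd\chi_k|^2w_J\le\sum_{i=k}^l\frac{a_i^2}{A^2\,4^i}\,M(2^{i+1})=\frac1A\le\frac1k .\qedhere
\]
\end{proof}

\section{Fronts of low dimension and flat fronts}\label{sec:low}

\begin{setup}\label{setup}
The pp-wave \eqref{eq:pp} has null Ricci curvature and $K$-bounded shear. The bundle $E$ is either $\Sigma$ or, if $m=4$, one of the parallel subbundles $\Sigma^\pm$. In this section $F$ and $\Theta$ are restricted to $E$ and measured in the Hilbert--Schmidt norm. We write $B_s(x,r)$ for $g_s$-balls, and $C$ for constants depending only on $m$.
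\end{setup}

Since the fronts are Ricci-flat, we have
\begin{equation}\label{eq:F}
\sum_ie_i\cdot F(e_i,X)=0,\qquad(\upd^\nabla)^*F=0,\qquad\Delta|F|^2\ge-C|F|^3 .
\end{equation}
The first equation is the spinorial Ricci identity, and the second is the contracted Bianchi identity. For $E=\Sigma$, the inequality follows from $\Delta\mathrm{Rm}=\mathrm{Rm}*\mathrm{Rm}$. For $E=\Sigma^\pm$, the form $F$ is the half $W^\pm$ of the Weyl tensor, up to a constant. The inequality then follows from Derdzi\'nski's formula \cite[16.73]{Besse}, which gives $\Delta W^\pm=W^\pm*W^\pm$. It matters that the other half of the Weyl tensor does not appear.

We also use the mean value inequality of Li and Schoen \cite{LS}. On a complete $m$-manifold with $\ric\ge0$, every subharmonic function $f\ge0$ on $B(x,r)$ satisfies
\begin{equation}\label{eq:mv}
f(x)\le C\fint_{B(x,r)}f ,
\end{equation}
where $\fint$ denotes the mean. If only $\Delta f\ge-a^2r^{-2}f$, then \eqref{eq:mv} holds with a constant depending also on $a$. To see this, apply it to $e^{at/r}f$ on the product with $\R$ and use the Bishop--Gromov inequality.

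\subsection{Estimating the mixed curvature}

The next proof uses the spinor-valued form $X\mapsto h(X)\cdot\psi$, as in \cite{Wang,DWW}, but does not require a parallel spinor.

\begin{lemma}\label{lem:cacc}
In Setup~\ref{setup}, on each front and for each compactly supported Lipschitz function $\chi$,
\[
\int_Q\chi^2|\Theta|^2\le C\int_Q\bigl(|\upd\chi|^2+\chi^2|F|\bigr)\,|h|^2 .
\]
\end{lemma}
\begin{proof}
Regard $\Theta$ as a section of $\Sigma\otimes E^*\otimes T^*Q$. Let $\mathcal D$ be the twisted Dirac operator of this bundle, so that $(\mathcal D\Theta)(X)=\sum_ie_i\cdot(\nabla_{e_i}\Theta)(X)$. Differentiate the first equation of \eqref{eq:F} with respect to $s$, in a frame with $\nabla_se_i=0$. By \eqref{eq:bianchi},
\[
\sum_ie_i\cdot(\upd^\nabla\Theta)(e_i,X)=\frac12\sum_ie_i\cdot F(h(e_i),X).
\]
Since $j=0$, Lemma~\ref{lem:theta} gives $\sum_ie_i\cdot(\nabla_X\Theta)(e_i)=0$. So the left hand side equals $(\mathcal D\Theta)(X)$, and $|\mathcal D\Theta|\le C|h|\,|F|$.

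Define a section $\beta$ of the same bundle by $\beta(X)\psi=h(X)\cdot\psi$. By \eqref{eq:theta},
\[
\mathcal D\beta=4\Theta-(\dv h)\otimes\mathrm{id}_E .
\]
The last term is orthogonal to $\Theta$ for the real inner product, as $\Theta$ is skew-Hermitian. Since $\mathcal D$ is formally self-adjoint,
\[
4\int_Q\chi^2|\Theta|^2=\re\int_Q\langle\mathcal D(\chi^2\Theta),\beta\rangle\le C\int_Q\bigl(|\chi|\,|\upd\chi|\,|\Theta|\,|h|+\chi^2|F|\,|h|^2\bigr).
\]
Young's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop:liouville}
In Setup~\ref{setup}, suppose that $F=0$ for all $s$ and that $\liminf_{r\to\infty}K(r)/r=0$. Then $\Theta=0$.
\end{proposition}
\begin{proof}
By \eqref{eq:bianchi}, we have $\upd^\nabla\Theta=0$. Applying the Dirac operator to $\sum_ie_i\cdot\Theta(e_i)=0$ gives
\[
0=\sum_{k,i}e_k\cdot e_i\cdot(\nabla_{e_k}\Theta)(e_i)=-\sum_i(\nabla_{e_i}\Theta)(e_i).
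\]
In a local parallel frame of $E$ over a front, the entries of $\Theta$ are therefore closed and coclosed $1$-forms. By Bochner's formula, $|\Theta|^2$ is subharmonic.

Apply Lemma~\ref{lem:cacc} with a function $\chi$ that equals $1$ on $B_s(o,r)$, vanishes outside $B_s(o,2r)$ and satisfies $|\upd\chi|\le1/r$. With \eqref{eq:mv} and the Bishop--Gromov inequality we obtain
\[
\sup_{B_s(o,r/2)}|\Theta|^2\le C\,r^{-2}K(2r)^2 .
\]
The right hand side tends to zero along a sequence $r\to\infty$.
\end{proof}

\subsection{Propagation of flatness}

It remains to show that $F$ vanishes for all $s$ once it vanishes for one. We begin with an $\epsilon$-regularity statement, proved by the usual point selection.

\begin{lemma}\label{lem:eps}
There is $\epsilon_0=\epsilon_0(m)>0$ with the following property. In Setup~\ref{setup}, suppose that
\[
r^4\fint_{B_s(x,r)}|F|^2\le\epsilon_0\qquad\text{for all }x\in B_s(o,R)\text{ and }0<r\le R .
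\]
Then $|F|\le16R^{-2}$ on $B_s(o,R/2)$.
\end{lemma}
\begin{proof}
Let $x$ maximize $(R-d(o,\cdot))^2|F|$ on the closed ball of radius $R$. It suffices to show that the maximum is less than $4$. Otherwise $r:=|F|(x)^{-1/2}$ is at most $\frac12(R-d(o,x))$. By maximality, $|F|\le4r^{-2}$ on $B_s(x,r)$. Then \eqref{eq:F} gives $\Delta|F|^2\ge-Cr^{-2}|F|^2$ on this ball, and the mean value inequality yields
\[
r^{-4}=|F|^2(x)\le C\fint_{B_s(x,r)}|F|^2\le C\epsilon_0\,r^{-4}.
\]
This is a contradiction for small $\epsilon_0$.
\end{proof}

\begin{lemma}\label{lem:step}
There are $\eta,\vartheta\in(0,1)$, depending only on $m$, with the following property. In Setup~\ref{setup}, suppose that $|F|\le\eta R^{-2}$ on $B_{s_1}(o,R)$ at time $s_1$. If $s\in I$ and $|s-s_1|\le\eta/K(2R)$, then $|F|\le\eta(\vartheta R)^{-2}$ on $B_s(o,\vartheta R)$ at time $s$.
\end{lemma}
\begin{proof}
Let $B$ be the closure of $B_{s_1}(o,R)$, which is compact. Put $\Lambda=K(2R)$, and let $t$ range between $s_1$ and $s$. As long as $g_t\le4g_{s_1}$ on $B$, we have $d_{g_t}(o,\cdot)\le2R$ on $B$, and hence $|h|\le\Lambda$ there. Since $\Lambda|s-s_1|\le1$, a continuity argument shows that
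\[
|h|\le\Lambda\qquad\text{and}\qquad e^{-1}g_{s_1}\le g_t\le e\,g_{s_1}\qquad\text{on $B$, for all such $t$}.
\]
In particular $B_s(o,3R/8)\subset B$.

Fix $x\in B_s(o,R/8)$ and $r\le R/8$. Let $0\le\chi\le1$ equal $1$ on $B_s(x,r)$, vanish outside $B_s(x,2r)$, and satisfy $|\upd\chi|_{g_s}\le1/r$. Put
\[
\mathcal V=\vol^{g_s}(B_s(x,2r)),\qquad \mathcal Y(t)=\frac{r^4}{\mathcal V}\int_Q\chi^4|F|^2\,\dvol^{g_t},
\]
where $F$ is taken at time $t$. The hypothesis gives $\mathcal Y(s_1)\le C\eta^2$. Using \eqref{eq:bianchi}, integration by parts and $(\upd^\nabla)^*F=0$, we get
\[
\Bigl|\frac{\upd}{\upd t}\int_Q\chi^4|F|^2\Bigr|\le\frac Cr\Bigl(\int_Q\chi^4|F|^2\Bigr)^{1/2}\Bigl(\int_Q\chi^2|\Theta|^2\Bigr)^{1/2}+C\Lambda\int_Q\chi^4|F|^2 .
\]
The last term accounts for the variation of the norm and of the volume form. By Lemma~\ref{lem:cacc} and the Cauchy--Schwarz inequality,
\[
\int_Q\chi^2|\Theta|^2\le C\Lambda^2r^{-2}\,\mathcal V\,(1+\mathcal Y^{1/2}).
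\]
Hence $|\mathcal Y'|\le C\Lambda$ as long as $\mathcal Y\le1$. For small $\eta$ it follows that $\mathcal Y(s)\le C\eta$. By the Bishop--Gromov inequality,
\[
r^4\fint_{B_s(x,r)}|F|^2\le2^m\,\mathcal Y(s)\le\epsilon_0
\]
if $\eta=\eta(m)$ is small enough. Lemma~\ref{lem:eps}, applied with radius $R/8$, now gives $|F|\le1024R^{-2}$ on $B_s(o,R/16)$. So we may take $\vartheta=\sqrt\eta/32$.
\end{proof}

\begin{proposition}\label{prop:flat}
In Setup~\ref{setup}, assume \eqref{eq:osgood}. If $F=0$ for $s=s_0$, then $F=0$ and $\Theta=0$ for all $s\in I$.
\end{proposition}
\begin{proof}
Fix $s\in I$ and $R>0$, and put $R_k=\vartheta^{-k}R$. As $K$ is non-decreasing, \eqref{eq:osgood} implies $\sum_k1/K(2R_k)=\infty$. Choose $n$ with
\[
\sum_{k=1}^n\frac{\eta}{K(2R_k)}\ge|s-s_0|.
\]
At time $s_0$, the hypothesis of Lemma~\ref{lem:step} holds for the radius $R_n$. Apply the lemma successively with the radii $R_n,\dots,R_1$, choosing the time steps so as to arrive at $s$. This gives $|F|\le\eta R^{-2}$ on $B_s(o,R)$. Letting $R\to\infty$ shows that $F=0$ at time $s$.

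Finally, \eqref{eq:osgood} implies $\liminf K(r)/r=0$, so Proposition~\ref{prop:liouville} gives $\Theta=0$.
\end{proof}

\begin{proof}[Proof of the positive parts of Theorems~\ref{thm:sharp} and~\ref{thm:flat}]
By \eqref{eq:transport} and Lemma~\ref{lem:screen}, we must show that $\Theta\phi=0$.

If $m=1$, then $\Theta=0$. If $m=2$, then $\Theta(X)=\alpha(X)\,e_1\cdot e_2\cdot{}$ for a $1$-form $\alpha$, and the second identity in \eqref{eq:theta} forces $\alpha=0$. If $m=3$, all fronts are flat, and Proposition~\ref{prop:liouville} applies with $E=\Sigma$.

If $m=4$, we may treat the two components of $\phi$ separately, so let $0\ne\phi\in\Gamma(\Sigma^\pm)$. At $s_0$, the curvature of $\Sigma^\pm$ takes values in $\mathfrak{su}(2)$ and annihilates a non-zero vector. Hence it vanishes, and Proposition~\ref{prop:flat} applies with $E=\Sigma^\pm$.

If $g_{s_0}$ is flat, Proposition~\ref{prop:flat} applies with $E=\Sigma$ in any dimension.
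\end{proof}

\section{Counterexamples}\label{sec:examples}

Circles and flat tori carry the spin structure with parallel spinors. Except where we ask for a vacuum metric, $H$ is arbitrary.

\subsection{Vacuum examples}

On $\R^4=\C^2$ let $\varrho=|z|$ and let $\zeta(z)=iz$ be the Hopf field. For $c\ge0$ put $N=1+c\varrho^2$ and
\[
g^c=N\,g_\eucl-c\,(1+N^{-1})\,g_\eucl(\zeta,\cdot)^2 .
\]
Thus $g^c$ equals $Ng_\eucl$ on $\zeta^\perp$ and $N^{-1}g_\eucl$ on $\R\zeta$. For $c>0$ these are the Taub--NUT metrics \cite{Hawking}. They are complete, hyperk\"ahler, non-flat and mutually homothetic, and they have cubic volume growth. In particular, one of the two half-spinor bundles is flat for all $c>0$, and the other is non-flat for all $c>0$. For $\zeta$-invariant functions $f$,
\begin{equation}\label{eq:TN}
\Delta^{g^c}f=N^{-1}\Delta^{\eucl}f,\qquad|\upd f|^2_{g^c}=N^{-1}|\upd f|^2_\eucl .
\end{equation}

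The first example produces a pp-wave from a harmonic function. It belongs to a standard class of solutions, cf.\ \cite{GP}.

\begin{example}\label{ex:shear}
Let $(Y,g_Y)$ be complete with a non-zero parallel spinor, and let $f$ be a harmonic function on $Y$ with $\nabla\upd f\not\equiv0$. On $Q=S^1\times Y$ put
\[
g_s=(\upd t+s\,\upd f)^2+g_Y=\Phi_s^*g_0,\qquad\Phi_s(t,y)=(t+sf(y),y).
\]
All fronts are isometric, and all carry parallel spinors. The shear is $h=\Phi_s^*(\upd t\otimes\upd f+\upd f\otimes\upd t)$. It is trace-free and divergence-free, so the Ricci curvature is null. Moreover $|h|=\sqrt2\,|\upd f|$. At $s=0$ and for $X\in TY$, formula \eqref{eq:theta} gives
\[
\Theta(X)=\tfrac14(\nabla_X\grad f)\cdot\partial_t\cdot{}.
\]
This operator is invertible wherever $\nabla_X\grad f\ne0$. So $\Sigma$ has no non-zero parallel section, and by Lemma~\ref{lem:screen} the pp-wave has no non-zero parallel spinor. We use two choices of $Y$ and $f$, with $\epsilon>0$.
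\begin{enumerate}[(1)]
\item Let $Y=\R^2$ and $f=\epsilon(y_1^2-y_2^2)$. Then $|h|=2\sqrt2\,\epsilon|y|$, and $|y|$ is at most the $g_s$-distance from $(0,0)$.
\item Let $Y$ be the product of $(\R^4,g^1)$ and a flat torus $T^{m-5}$, and let $f=\epsilon(|z_1|^2-|z_2|^2)$. By \eqref{eq:TN}, $f$ is harmonic and $|\upd f|^2=4\epsilon^2\varrho^2/(1+\varrho^2)$. This is not constant, so $\nabla\upd f\not\equiv0$. We have $|h|\le2\sqrt2\,\epsilon$ and $\int_{B_r}|h|^2=O(r^3)$.
\end{enumerate}
\end{example}

In the second example, Taub--NUT curvature comes in from infinity in finite time.

\begin{proposition}\label{prop:TN}
Suppose that $\int_1^\infty(rK(r))^{-1}\upd r<\infty$. Then there is a simple pp-wave modeled on $\R^4$, with null Ricci curvature, $K$-bounded shear and $g_0=g_\eucl$, that has no non-zero parallel spinor.
\end{proposition}
\begin{proof}
Let $\lambda=\varrho^2/N=g^c(\zeta,\zeta)$ and $\zeta^\flat=g^c(\zeta,\cdot)$. Then $\partial_cg^c=\lambda g^c-2\zeta^\flat\otimes\zeta^\flat$. This tensor has trace $2\lambda$ and norm $2\lambda$. As $\zeta$ is a Killing field, $\dv(\zeta^\flat\otimes\zeta^\flat)=-\frac12\upd\lambda$, so the divergence of $\partial_cg^c$ is $2\,\upd\lambda$. Hence every smooth family $g^{c(s)}$ satisfies the j-equation, and
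\[
|h|=\frac{2|\dot c|\,\varrho^2}{1+c\varrho^2}.
\]

We now choose $c(s)$. For $y\ge1$ let $\omega_0(y)=\min\{\frac12K(e^{(y-1)/4}),\,y^2\}$. This function is non-decreasing, and $\int_1^\infty\omega_0^{-1}<\infty$. Let $\omega(y)$ be the average of $\omega_0(y+\cdot)$ against a smooth probability density supported in $(0,1)$. Then $\omega$ is smooth, all its derivatives are $O(y^2)$, and
\[
\omega_0(y)\le\omega(y)\le\min\{\tfrac12K(e^{y/4}),\,(y+1)^2\}.
\]
For small $s>0$ define $y(s)$ by $s=\int_y^\infty\omega^{-1}$, and put $c(s)=e^{-y(s)}$. Then $\dot y=-\omega(y)$, and $y\to\infty$ as $s\to0$. Each derivative of $c$ is $e^{-y}$ times a polynomial in $\omega$ and its derivatives. So $c$ vanishes to infinite order at $s=0$.

We have $\dot c=c\,\omega(y)$. Where $\varrho\ge e^{y/4}$, this gives $|h|\le2\omega(y)\le K(\varrho)$. Where $\varrho\le e^{y/4}$, it gives $|h|\le2(y+1)^2e^{-y/2}$, which is at most $K(0)$ for small $s$. By \eqref{eq:TN}, $\varrho$ is at most the distance from the origin. So the required bound on the shear holds for $0<s<s_1$, with $s_1$ small.

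Put $g_s=g^{c(s)}$ for $0\le s<s_1$. For $-s_1<s<0$ put $g_s=\iota^*g^{c(-s)}$, where $\iota$ is a linear reflection of $\R^4$. This family is smooth on $(-s_1,s_1)$. One of the bundles $\Sigma^\pm$ is non-flat on the fronts with $s>0$, and the other is non-flat on those with $s<0$. A non-flat $\mathrm{SU}(2)$-bundle has no non-zero parallel section. Now apply Lemma~\ref{lem:screen}.
\end{proof}

\begin{proof}[Proof of the negative parts of Theorems~\ref{thm:sharp} and~\ref{thm:flat}, and of Theorem~\ref{thm:optimal}(c)]
If $m=3$ and $\liminf K(r)/r>0$, then $K(r)/r$ has a positive lower bound on $(0,\infty)$. So Example~\ref{ex:shear}(1) has $K$-bounded shear for small $\epsilon$. If $m=4$ and \eqref{eq:osgood} fails, we use Proposition~\ref{prop:TN}. If $m\ge5$, then Example~\ref{ex:shear}(2) has $K$-bounded shear for small $\epsilon$, whatever $K$ is. It also has the growth stated in Theorem~\ref{thm:optimal}(c).

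For Theorem~\ref{thm:flat}, take the product of the fronts in Proposition~\ref{prop:TN} with $\R^{m-4}$. The new bundle $\Sigma$ is a sum of copies of the pull-backs of $\Sigma^\pm$, so it has no non-zero parallel section.

By \eqref{eq:ricci}, these pp-waves are vacuum if $\Delta H=-\partial_s\tr h-\frac12|h|^2$. In each example the right hand side is a smooth function of $s$ and of the squared Euclidean radius. For radial $H$, the equation reduces by \eqref{eq:TN} to a radial Euclidean Poisson equation. Two integrations give a smooth solution.
\end{proof}

\subsection{Examples with non-negative scalar curvature}

Let $L$ be a closed manifold of dimension $\ell=m-1$, with a transitive group action that leaves no non-zero $1$-form invariant. Consider metrics
\[
g_s=e^{2x}\bigl(e^{2\nu}\upd x^2+\gamma\bigr),
\]
where $\nu=\nu(s,x)$ and the $\gamma=\gamma(s,x)$ are invariant metrics on $L$ with a common volume form. We write $r=e^x$, and a prime denotes $\partial_x$. Put $A=\frac12\gamma^{-1}\gamma'$ and $\tilde A=\frac12\gamma^{-1}\dot\gamma$. Both are trace-free. The level sets of $x$ have shape operator $e^{-x-\nu}(\mathrm{id}+A)$. The Riccati and Gau\ss{} equations and a direct computation of $j$ give
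\begin{equation}\label{eq:coho}
\begin{gathered}
e^{2x}\,\scal^{g_s}=\scal^\gamma-e^{-2\nu}\bigl(\ell(\ell-1)-2\ell\nu'+|A|^2\bigr),\qquad
\ric^{g_s}(\partial_x,\partial_x)=\ell\nu'-|A|^2,\\
j=2\bigl(\ell\dot\nu-\langle A,\tilde A\rangle\bigr)\,\upd x,\qquad|h|^2=4\dot\nu^2+4|\tilde A|^2 .
\end{gathered}
\end{equation}
The part of $j$ tangent to $L$ vanishes by invariance.

In both examples below, $\scal^{g_s}$ is positive somewhere for each $s\ne0$. So these fronts have no non-zero parallel spinor, and by Lemma~\ref{lem:screen} the pp-wave has none either.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(a)]
For $r\ge1$ define $b$ by
\[
\frac1{b(r)}=\int_r^\infty\Bigl(\frac1{G(t/2)}+\frac1{t^3}\Bigr)\upd t .
\]
Then $b$ is smooth and increasing, $\int_1^\infty b^{-1}<\infty$, and $b(r)\le\min\{2r^2,\,G(r)/r\}$. In particular $\int_1^rb\le G(r)$.

Let $\mu$ be the product of $(1+\int_r^\infty b^{-1})^{-1}$ with a smooth non-decreasing function that equals $0$ for $r\le2$ and $1$ for $r\ge3$. Then $0\le\mu\le1$ and $\mu^2\le b\,\partial_r\mu$.

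On $Q=\R^m$ let $\gamma$ be the round metric and $e^{-2\nu}=1-s^2\mu\,r^{1-\ell}$, for $|s|<\frac12$. The metrics $g_s$ are smooth and complete, $g_0$ is Euclidean, and $e^{2\nu}\le\frac43$. By \eqref{eq:coho},
\[
\scal^{g_s}=\ell s^2r^{-\ell}\,\partial_r\mu,\qquad|j|^2=4\ell^2s^2e^{2\nu}\mu^2r^{-2\ell},\qquad|h|\le2\mu\,r^{1-\ell}.
\]
So \eqref{eq:energy} holds with $\kappa=6\ell\,b(r)\,r^{-\ell}$ for $r\ge1$, continued as a constant for $r\le1$. Since $\ell\ge2$, the function $w$ is bounded, and $\int_{B_r}w=O(G(r)+r)$. Finally $r^2=O(G(r))$, because $r^2/G(2r)\le\int_r^{2r}t\,G(t)^{-1}\upd t$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(b)]
By taking products with flat tori, we may assume $m=6$. Let $g_0$ be the complete Calabi--Yau metric on the resolved conifold \cite{CdlO,PZT}. Away from the exceptional sphere it reads
\[
g_0=U^{-1}\upd\tau^2+U\alpha^2+\tau\,g_{(1)}+(\tau+1)\,g_{(2)},\qquad U=\frac{\tau(2\tau+3)}{3(\tau+1)},\quad\tau>0 .
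\]
Here $g_{(i)}=\upd\theta_i^2+\sin^2\theta_i\,\upd\phi_i^2$ and $\alpha=\upd\psi+\cos\theta_1\,\upd\phi_1+\cos\theta_2\,\upd\phi_2$ live on $L=\mathrm{SU}(2)^2/\mathrm U(1)$. The symmetry group generated by $\mathrm{SU}(2)^2$ and $(\psi,\phi_1,\phi_2)\mapsto-(\psi,\phi_1,\phi_2)$ preserves no non-zero $1$-form on $L$.

Putting $e^{10x}=U\tau^2(\tau+1)^2$ brings $g_0$ into the form above, with $\ell=5$ and data $\nu_0(x)$, $\gamma_0(x)$, $A_0(x)$. The function $e^{-2x}$ is an analytic coordinate at $1/\tau=0$. The three coefficients of $\gamma_0$ are analytic and positive there. The ratio $1+1/\tau$ of the last two has non-zero derivative. Hence, for large $x$,
\[
p(x):=|A_0(x)|^2=e^{-4x}P(e^{-2x}),\qquad P\text{ analytic near }0,\quad P(0)>0 .
\]
As $g_0$ is Ricci-flat, \eqref{eq:coho} gives
\begin{equation}\label{eq:background}
5\nu_0'=p,\qquad\scal^{\gamma_0}=e^{-2\nu_0}(20-p).
\end{equation}

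Fix a large $x_0>0$. Let $f$ be the smooth function with $f=0$ for $x\le x_0$ and $f'=e^{-1/(x-x_0)}$ for $x>x_0$. For $x>x_0$ we have $0<f'\le1$, $0<f\le x$ and $f''=f'/(x-x_0)^2$. For $|s|<1$ put $\sigma=s^2$ and
\[
\xi=x-\tfrac12\log(1+\sigma f),\qquad z_\sigma=e^{-2\xi}=e^{-2x}(1+\sigma f),\qquad\bar P=2\int_0^1t\,P(z_{t\sigma})\,\upd t .
\]
Define $g_s$ by
\[
\gamma=\gamma_0(\xi),\qquad\nu=\nu_0(\xi)+\delta,\qquad\delta=\frac{\sigma^2}{40}\,e^{-4x}ff'\bar P .
\]
Then $g_s=g_0$ for $x\le x_0$, so this is a smooth family on the resolved conifold. From now on $x>x_0$, and $p$ stands for $p(\xi)=e^{-4x}(1+\sigma f)^2P(z_\sigma)$.

We have $A=\xi'A_0(\xi)$ and $\tilde A=\dot\xi A_0(\xi)$. By \eqref{eq:coho} and \eqref{eq:background}, the j-equation is therefore equivalent to $5\,\partial_\sigma\delta=p\,(\xi'-1)\,\partial_\sigma\xi$. Both sides equal $\frac\sigma4e^{-4x}ff'P(z_\sigma)$, so it holds.

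The same two formulas give
\[
e^{2x+2\nu}\,\scal^{g_s}=(20-p)(e^{2\delta}-1)-p\,(1-\xi')^2+10\,\delta' .
\]
For large $x_0$ we have $p<20$. Using $e^{2\delta}-1\ge2\delta$ and $p\,(1-\xi')^2=\frac{\sigma^2}4e^{-4x}(f')^2P(z_\sigma)$, we find
\[
e^{2x+2\nu}\,\scal^{g_s}\ge\frac{\sigma^2}4e^{-4x}\Bigl(ff''\bar P+ff'\bigl(\bar P'-\tfrac p5\bar P\bigr)+(f')^2\bigl(\bar P-P(z_\sigma)\bigr)\Bigr).
\]
With a constant $C$ independent of $\sigma$ and of the large number $x_0$, we have
\[
\tfrac12P(0)\le\bar P\le C,\qquad|\bar P'|+p\le Ce^{-x},\qquad|\bar P-P(z_\sigma)|\le Ce^{-x}f .
\]
After enlarging $C$, the bracket is thus at least
\[
ff'\Bigl(\frac{P(0)}{2(x-x_0)^2}-Ce^{-x}\Bigr).
\]
Since $(x-x_0)^2e^{-x}\le e^{-x_0}$, this is positive if $x_0$ is large. So $\scal^{g_s}\ge0$, with strict inequality for $x>x_0$ and $s\ne0$.

Finally, $|\tilde A|^2=p\,\dot\xi^2=s^2f^2e^{-4x}P(z_\sigma)$, and the j-equation gives $5|\dot\nu|\le|A|\,|\tilde A|$. Hence $|h|=O(r^{-2}\log r)$. The shear is bounded, so all fronts are complete. As $g_0$ is asymptotically conical with radius comparable to $r$, we get $\int_{B_r}|h|^2=O(r^2\log^2r)$.
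\end{proof}

\begin{thebibliography}{99}

\bibitem{AGK} B.~Ammann, J.~Gl\"ockle and K.~Kr\"oncke. On pp-waves with lightlike parallel spinors. arXiv:2602.14821, 2026.

\bibitem{AKM} B.~Ammann, K.~Kr\"oncke and O.~M\"uller. Construction of initial data sets for Lorentzian manifolds with lightlike parallel spinors. \emph{Comm. Math. Phys.} 387 (2021), 77--109.

\bibitem{AKWW} B.~Ammann, K.~Kr\"oncke, H.~Weiss and F.~Witt. Holonomy rigidity for Ricci-flat metrics. \emph{Math. Z.} 291 (2019), 303--311.

\bibitem{Besse} A.~L.~Besse. \emph{Einstein manifolds}. Springer, 1987.

\bibitem{BG} J.-P.~Bourguignon and P.~Gauduchon. Spineurs, op\'erateurs de Dirac et variations de m\'etriques. \emph{Comm. Math. Phys.} 144 (1992), 581--599.

\bibitem{CdlO} P.~Candelas and X.~de la Ossa. Comments on conifolds. \emph{Nuclear Phys. B} 342 (1990), 246--268.

\bibitem{Chi} H.~Chi. Invariant Ricci-flat metrics of cohomogeneity one with Wallach spaces as principal orbits. \emph{Ann. Global Anal. Geom.} 56 (2019), 361--401.

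\bibitem{DWW} X.~Dai, X.~Wang and G.~Wei. On the stability of Riemannian manifold with parallel spinors. \emph{Invent. Math.} 161 (2005), 151--176.

\bibitem{GP} G.~W.~Gibbons and C.~N.~Pope. Time-dependent multi-centre solutions from new metrics with holonomy $\mathrm{Sim}(n-2)$. arXiv:0709.2440.

\bibitem{Hawking} S.~W.~Hawking. Gravitational instantons. \emph{Phys. Lett. A} 60 (1977), 81--83.

\bibitem{HSZ} R.~Hern\'andez, K.~Sfetsos and D.~Zoakos. Supersymmetry and Lorentzian holonomy in various dimensions. arXiv:hep-th/0406105.

\bibitem{Karp} L.~Karp. Subharmonic functions on real and complex manifolds. \emph{Math. Z.} 179 (1982), 535--554.

\bibitem{Kovalev} A.~Kovalev. Ricci-flat deformations of asymptotically cylindrical Calabi--Yau manifolds. arXiv:math/0612715.

\bibitem{LL} T.~Leistner and A.~Lischewski. Hyperbolic evolution equations, Lorentzian holonomy, and Riemannian generalised Killing spinors. arXiv:1702.01951.

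\bibitem{LS} P.~Li and R.~Schoen. $L^p$ and mean value properties of subharmonic functions on Riemannian manifolds. \emph{Acta Math.} 153 (1984), 279--301.

\bibitem{Nordstrom} J.~Nordstr\"om. Ricci-flat deformations and special holonomy. arXiv:1008.0663.

\bibitem{PZT} L.~A.~Pando Zayas and A.~A.~Tseytlin. 3-branes on resolved conifold. \emph{J. High Energy Phys.} 11 (2000), 028.

\bibitem{Sturm} K.-T.~Sturm. Analysis on local Dirichlet spaces I. \emph{J. Reine Angew. Math.} 456 (1994), 173--196.

\bibitem{Wang} M.~Y.~Wang. Preserving parallel spinors under metric deformations. \emph{Indiana Univ. Math. J.} 40 (1991), 815--844.

\end{thebibliography}

\end{document}
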